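\documentclass{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title{An elementary construction of migrating elastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kemmochi and Miura proved that a length-preserving elastic flow, with endpoints pinned close together on a line, can move entirely from one side of the line to the other.
We give a short proof with an explicit range of endpoint distances.
The only result quoted in it is the long-time existence and subconvergence of the flow.
\end{abstract}

\maketitle

\section{Introduction}

Elastic flows are of fourth order and obey no maximum principle, so a curve that starts in a half-plane need not stay there.
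Huisken asked whether a closed curve moving by the length-penalized elastic flow can even \emph{migrate}, that is, lie in the opposite half-plane at a later time \cite[p.~118]{MPP}.
For open curves with pinned endpoints, migration was established by Kemmochi and Miura \cite{KM} for the length-preserving flow, and by Miura \cite{M2} for the length-penalized flow.
In the other direction, Novaga \cite{N} recently excluded it for the free and length-preserving flows of nearly circular closed curves.
The aim of this paper is a simpler proof of the theorem of Kemmochi and Miura.

A smooth family of immersed curves $\gamma:[0,1]\times[0,\infty)\to\R^2$ is a \emph{length-preserving elastic flow} if
\begin{equation}\label{eq:flow}
  \partial_t\gamma=-2\nabla_s^2\kappa-|\kappa|^2\kappa+\lambda\kappa,
  \qquad
  \lambda=\frac{\int_\gamma\langle 2\nabla_s^2\kappa+|\kappa|^2\kappa,\kappa\rangle\,ds}{\int_\gamma|\kappa|^2\,ds}.
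\end{equation}
Here $s$ is arclength, $\kappa=\partial_s^2\gamma$, and $\nabla_s$ is the normal component of $\partial_s$.
The \emph{natural boundary condition} reads
\begin{equation}\label{eq:BC}
  \gamma(0,t)=p_0,\quad \gamma(1,t)=p_1,\quad \kappa(0,t)=\kappa(1,t)=0.
\end{equation}
Under this condition the length $L[\gamma]$ is constant in time and the bending energy $B[\gamma]:=\int_\gamma|\kappa|^2ds$ is nonincreasing.
Write $I:=(0,1)$, let $\Lambda_0$ be the horizontal axis, and let $H_+^\circ$ and $H_-^\circ$ be the open half-planes above and below it.
The following is \cite[Theorem 1.1]{KM}, with the unspecified constant $c$ there replaced by $\frac19$.

\begin{theorem}[Migrating elastic flow]\label{thm:main}
Let $L>0$ and $p_0,p_1\in\Lambda_0$ satisfy $0<|p_0-p_1|\le\frac19L$.
Then there are a smooth solution $\gamma:\bar I\times[0,\infty)\to\R^2$ of \eqref{eq:flow} and \eqref{eq:BC} of length $L$, and times $0<t_0<t_1$, such that
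\[
  \gamma(I\times[0,t_0])\subset H_+^\circ
  \quad\text{and}\quad
  \gamma(I\times[t_1,\infty))\subset H_-^\circ.
\]
\end{theorem}

The outline of our proof comes from \cite{KM}.
One starts above the axis with less energy than the stationary loop lying there, and uses an energy barrier to preserve the direction in which the curve turns.
In \cite{KM} this outline rests on three ingredients.
The first is Yoshizawa's classification of the stationary solutions by elliptic functions \cite{Y}, together with the limits of their energies as the endpoints merge.
The second is a barrier at zero total curvature, derived by weak compactness from a Li--Yau type inequality \cite{MR,MLY}.
The third is an energy-decreasing perturbation of the loop, based on the instability theory of Miura and Yoshizawa \cite{MY}.
The proof in \cite{M2} has a similar structure, with the classification taken from \cite{MuY}.

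Two observations make all three ingredients unnecessary.
Let $L=1$ and $\ell=|p_0-p_1|$.
First, in place of the total curvature we follow the first sine coefficient of the signed curvature $k$,
\begin{equation}\label{eq:F}
  F[\gamma]:=\int_0^1k(s)\sin\pi s\,ds.
\end{equation}
By Wirtinger's inequality, $F$ cannot vanish at low energy.
Since $F$ does vanish on each stationary solution with an interior inflection point, one estimate both provides the barrier and removes all higher modes.

Second, the energy of the loop never has to be computed.
A loop consists of a closed part, which we call a drop, and two legs.
The legs are slanted, so their total length exceeds $\ell$ by a definite factor.
If we instead put a drop at the end of an almost horizontal segment, the legs use a length arbitrarily close to $\ell$.
More length is then left for the drop, and a larger drop has less energy.
This gives the initial curve.

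Some of the devices below are borrowed.
Dilating the closed part of a curve to adjust its length is a step in \cite{KM}, and cut-and-paste comparisons for elasticae are developed in \cite{MY}.
The reduction of the elastica equation to the pendulum equation is classical \cite{Love}.
Fourier estimates for the tangent angle are also standard; see \cite{N} for their use on closed curves.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:variants} we show that small changes improve $\frac19$ to $\frac13$ and also yield the main theorem of \cite{M2}.
We do not settle the conjecture in \cite{KM} that all distances $0<|p_0-p_1|<L$ are allowed.

\section{Construction of migrating elastic flows}\label{sec:proof}

We identify $\R^2$ with $\CC$.
After a horizontal translation, a parabolic rescaling, and possibly a reflection in a vertical line, we have $L=1$, $p_0=0$, and $p_1=\ell\in(0,1)$.
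Individual curves are parameterized by arclength, and we write
\[
  \gamma=x+iy,\qquad \gamma'=e^{i\theta},\qquad k=\theta'.
\]
Let $A_\ell$ be the set of smooth unit-speed curves $\gamma:\bar I\to\CC$ from $0$ to $\ell$. They satisfy
\begin{equation}\label{eq:chord}
  \int_0^1e^{i\theta}\,ds=\ell.
\end{equation}
We say that $\gamma\in A_\ell$ is \emph{strictly above} (resp.\ \emph{strictly below}) the axis if $y>0$ (resp.\ $y<0$) on $I$ and $y'$ is nonzero at both endpoints.
Both conditions are open in $A_\ell$ for the $C^1$ topology.

\subsection{Long-time existence and subconvergence}

A curve in $A_\ell$ is \emph{stationary} if, for some $\lambda\in\R$,
\begin{equation}\label{eq:stationary}
  2k''+k^3-\lambda k=0,\qquad k(0)=k(1)=0.
\end{equation}
Our one external input is the theorem of Dall'Acqua, Lin and Pozzi, in the form recorded in \cite[Theorem 2.1]{KM}.
We need it only for initial curves with straight ends.

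\begin{theorem}[\cite{DLP}]\label{thm:DLP}
Let $\gamma_0\in A_\ell$ have zero curvature near both endpoints.
Then \eqref{eq:flow} and \eqref{eq:BC} have a smooth solution on $\bar I\times[0,\infty)$ starting from $\gamma_0$.
The arclength reparameterization $\gamma_t$ of $\gamma(\cdot,t)$ belongs to $A_\ell$, and $B[\gamma_t]$ is nonincreasing in $t$.
Every sequence $t_j\to\infty$ has a subsequence along which $\gamma_{t_j}$ converges smoothly to a stationary curve.
\end{theorem}

\subsection{Stationary solutions}

We call $\gamma\in A_\ell$ a \emph{loop} if $k>0$ on $I$ and its tangent angle can be chosen so that
\begin{equation}\label{eq:loop}
  \alpha:=\theta(0)\in(0,\pi),\qquad \theta(1-s)=2\pi-\theta(s).
\end{equation}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
A stationary curve $\gamma\in A_\ell$ with $F[\gamma]>0$ is either strictly below the axis or a loop.
\end{lemma}

\begin{proof}
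By \eqref{eq:stationary} the function $(k^2-\lambda+2ik')e^{i\theta}$ has zero derivative.
Hence $k^2-\lambda+2ik'=-2ae^{-i\theta}$ for some $a\in\CC$.
Over $I$ the left side has a real integral, and the right side has integral $-2a\ell$.
So $a$ is real, and using $k(0)=y(0)=0$ we obtain
\begin{equation}\label{eq:pendulum}
  \theta''=a\sin\theta,\qquad k=ay,\qquad k^2=2a\big(\cos\theta(0)-\cos\theta\big).
\end{equation}

Extend $\theta$ to $\R$ as a solution of the first equation.
It is nonconstant, so ODE uniqueness gives $k'=a\sin\theta\ne0$ at every zero of $k$.
In particular $a$, $y'(0)$ and $y'(1)$ are nonzero.
Uniqueness also shows that $\theta$ is even, and thus $k$ is odd, about every zero of $k$.
The zeros are therefore equally spaced.
As they include $0$ and $1$, they form $\frac1N\mathbf{Z}$ for an integer $N\ge1$, and $k$ is odd and $\frac2N$-periodic.
The sine series of $k$ then involves only the functions $\sin(jN\pi s)$ with $j\ge1$.
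Now $F[\gamma]>0$ forces $N=1$ and $k>0$ on $I$.

If $a<0$, then $y=k/a<0$ on $I$, and $\gamma$ is strictly below the axis.
If $a>0$, then $\sin\theta(0)=k'(0)/a>0$, so we may take $\alpha=\theta(0)\in(0,\pi)$.
By \eqref{eq:pendulum} we have $\cos\theta<\cos\alpha$ on $I$, with equality at $s=1$.
Since $\theta$ increases, $\theta(1)=2\pi-\alpha$.
Thus $\theta(s)$ and $2\pi-\theta(1-s)$ solve the same initial value problem, which proves \eqref{eq:loop}.
\end{proof}

A \emph{drop} is a unit-speed $H^2$ curve, of any length, whose endpoints coincide and whose curvature satisfies $k\ge0$ and $\pi<\int k\,ds<2\pi$.
The product $LB$ is scale invariant, and we set
\[
  \beta:=\inf\{L[\eta]B[\eta]\mid \eta\text{ is a drop}\}.
\]
The Cauchy--Schwarz inequality gives $\beta\ge\pi^2$.
Three quarters of a unit circle, closed up by two tangent segments of length $1$, form a drop.
Hence $\beta\le(2+\frac{3\pi}2)\frac{3\pi}2<32$.
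Nothing more about $\beta$ is needed.

For the rest of this section assume $\ell\le\frac19$, and put
\[
  q:=\cos(\pi-3)\in(\tfrac12,1),\qquad
  b:=\min\Big\{36,\ \frac{\beta}{1-\ell/q}\Big\}.
\]
Since $q<1$, $0<\beta<32$, and $1-\ell\ge\frac89$, we have
\begin{equation}\label{eq:levels}
  \frac{\beta}{1-\ell}<b<8\pi^2(1-\ell).
\end{equation}

\begin{lemma}[Energy of loops]\label{lem:loop}
Every loop $\gamma\in A_\ell$ satisfies $B[\gamma]\ge b$.
\end{lemma}

\begin{proof}
We may assume $B[\gamma]<36$.
Then $2\pi-2\alpha=\int_0^1k\,ds<6$ by the Cauchy--Schwarz inequality, so $\cos\alpha<q$.

By \eqref{eq:loop} we have $\theta(\frac12)=\pi$, $x(1-s)=\ell-x(s)$, and $y(1-s)=y(s)$.
Since $x(0)=0$, $x(\frac12)=\frac\ell2$, and $x'(\frac12)=-1$, there is $\sigma\in(0,\frac12)$ with $x(\sigma)=\frac\ell2$.
Then $\gamma(\sigma)=\gamma(1-\sigma)$.
By Rolle's theorem $\cos\theta$ vanishes somewhere in $(\sigma,\frac12)$, so $0<\theta(\sigma)<\frac\pi2$.
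Thus $\gamma|_{[\sigma,1-\sigma]}$, which has total curvature $2\pi-2\theta(\sigma)$, is a drop.
On $[0,\sigma]$ we have $x'\le\cos\alpha<q$, so $2\sigma\ge\ell/q$.
Therefore
\[
  \beta\le(1-2\sigma)B[\gamma]\le(1-\ell/q)B[\gamma].\qedhere
\]
\end{proof}

\subsection{Flows entering the lower half-plane}

We now give a condition on the initial curve that sends the flow below the axis.

\begin{proposition}\label{prop:lower}
If the initial curve in Theorem~\ref{thm:DLP} satisfies $F[\gamma_0]>0$ and $B[\gamma_0]<b$, then $\gamma_t$ is strictly below the axis for all large $t$.
\end{proposition}

The proof uses the following barrier, which is valid for every $\ell\in(0,1)$.

\begin{lemma}[Energy barrier]\label{lem:barrier}
If $\gamma\in A_\ell$ and $F[\gamma]=0$, then $B[\gamma]\ge8\pi^2(1-\ell)$.
\end{lemma}

\begin{proof}
Let $m:=\int_0^1\theta\,ds$.
Integration by parts gives $F[\gamma]=-\pi\int_0^1\theta\cos\pi s\,ds$, so the cosine series of $\theta-m$ involves only $\cos(j\pi s)$ with $j\ge2$.
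By Parseval's identity, the inequality $u^2\ge2(1-\cos u)$, and \eqref{eq:chord},
\[
  B[\gamma]\ge4\pi^2\!\int_0^1(\theta-m)^2ds
  \ge8\pi^2\!\int_0^1\big(1-\cos(\theta-m)\big)ds
  =8\pi^2(1-\ell\cos m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
All the curves $\gamma_t$, and all their smooth limits, have energy at most $B[\gamma_0]<b$.
By \eqref{eq:levels} and Lemma~\ref{lem:barrier}, $F$ vanishes on none of them.
By continuity it is positive on all of them.

Suppose that $\gamma_{t_j}$ fails to be strictly below the axis along a sequence $t_j\to\infty$.
A subsequence converges smoothly to a stationary curve with $F>0$ and $B<b$.
This curve is not a loop by Lemma~\ref{lem:loop}, so it is strictly below the axis by Lemma~\ref{lem:dichotomy}.
As that condition is open, we have a contradiction.
\end{proof}

\subsection{Choice of initial data}

It remains to meet the hypotheses of Proposition~\ref{prop:lower} with a curve above the axis.

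\begin{lemma}[Initial curve]\label{lem:initial}
There is $\gamma_0\in A_\ell$, strictly above the axis and with zero curvature near both endpoints, such that $F[\gamma_0]>0$ and $B[\gamma_0]<b$.
\end{lemma}

\begin{proof}
By \eqref{eq:levels} there is a drop of length $1$ whose curvature $k_*$ satisfies $\|k_*\|_2^2<(1-\ell)b$.
Let $\omega:=\int_0^1k_*\,ds\in(\pi,2\pi)$.
Given $\varepsilon\in(0,2\pi-\omega)$ and a nonnegative $h\in L^2(I)$ with integral $\omega$, let $\eta$ be a unit-speed curve with initial angle $\varepsilon$ and curvature $h$.
Its chord $z:=\eta(1)-\eta(0)$ depends continuously on $h\in L^2(I)$.

Starting at $0$, we follow a segment of length $u$ in direction $e^{i\varepsilon}$, then a translate of $r\eta$, and then a segment of length $v$ in direction $e^{i(\varepsilon+\omega)}$.
The tangents match at both junctions.
The resulting curve $\gamma_0$ ends at $\ell$, has length $1$, and has energy less than $b$, provided that
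\begin{gather}
  ue^{i\varepsilon}+rz+ve^{i(\varepsilon+\omega)}=\ell,\qquad u+r+v=1,\label{eq:system}\\
  u,v,r>0,\qquad \|h\|_2^2<rb.\label{eq:open}
\end{gather}
Here \eqref{eq:system} is a system of three real linear equations for $(u,v,r)$.
For $h=k_*$ we have $z=0$, and the system is nonsingular with solution
\[
  u=\ell\,\frac{\sin(\varepsilon+\omega)}{\sin\omega}>0,\qquad
  v=-\ell\,\frac{\sin\varepsilon}{\sin\omega}>0,\qquad
  r=1-u-v.
\]
Since $r\to1-\ell$ as $\varepsilon\to0$, we can fix $\varepsilon$ so that \eqref{eq:open} holds.
Nonsingularity and \eqref{eq:open} persist for all $h$ sufficiently close to $k_*$ in $L^2(I)$.
We may therefore take $h\in C_c^\infty(I)$, still nonnegative and with integral $\omega$.

With this choice $\gamma_0$ is smooth, and straight near its endpoints.
Its curvature is nonnegative and not identically zero, so $F[\gamma_0]>0$.
Its tangent angle is nondecreasing and runs from $\varepsilon\in(0,\pi)$ to $\varepsilon+\omega\in(\pi,2\pi)$.
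Hence $y'=\sin\theta$ is positive at $0$, is negative at $1$, and changes sign only once.
As $y(0)=y(1)=0$, the curve is strictly above the axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:DLP} to the curve of Lemma~\ref{lem:initial}.
By openness, $\gamma_t$ is strictly above the axis for $t$ in some interval $[0,t_0]$ with $t_0>0$.
By Proposition~\ref{prop:lower}, it is strictly below the axis from some time $t_1>t_0$ on.
\end{proof}

\section{Variants of the construction}\label{sec:variants}

\subsection{Length-preserving case}

A different lower bound for the angle $\alpha$ gives a better constant.

\begin{proposition}
Theorem~\ref{thm:main} remains true with $\frac13$ in place of $\frac19$.
\end{proposition}

\begin{proof}
For $\ell\le\frac13$, define $b$ with $48$ in place of $36$ and $\cos\frac1{20}$ in place of $q$.
Then \eqref{eq:levels} still holds.
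Only the first paragraph of the proof of Lemma~\ref{lem:loop} has to be replaced, and only for the loops arising in Lemma~\ref{lem:dichotomy}, which satisfy \eqref{eq:pendulum} with $a>0$.
We must show that such a loop with $B[\gamma]<48$ has $\alpha>\frac1{20}$.

Suppose that $\alpha\le\frac1{20}$.
Integrating the last identity in \eqref{eq:pendulum} gives $B[\gamma]=2a(\cos\alpha-\ell)>a$, so $a<49$.
The same identity gives $k^2\le2a(1-\cos\theta)\le a\theta^2$, so $\theta'\le7\theta$.
Hence $\pi=\theta(\frac12)\le e^{7/2}/20<2$, which is false.
\end{proof}

\subsection{Length-penalized case}

Now let $\lambda$ in the evolution equation in \eqref{eq:flow} be a prescribed positive constant.
We recover \cite[Theorem 1.1]{M2}, again with an explicit range.

\begin{proposition}
If $p_0,p_1\in\Lambda_0$ and $0<\lambda|p_0-p_1|^2\le\frac19$, then the length-penalized flow has a smooth solution satisfying \eqref{eq:BC} and the two inclusions of Theorem~\ref{thm:main}.
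\end{proposition}

\begin{proof}
Normalize so that $\lambda=1$, $p_0=0$, and $p_1=\ell\in(0,\frac13]$.
In place of Theorem~\ref{thm:DLP} we use the results of Novaga and Okabe \cite{NO14,NO17}, as summarized in \cite[Lemma 2.1]{M2}.
They state that a smooth initial curve with zero curvature at its endpoints generates a global smooth solution, that $E:=B+L$ is nonincreasing along it, and that it converges smoothly, up to reparameterization, to a stationary solution.
We apply the notions of Section~\ref{sec:proof} to a curve of length $L$ through its rescaling in $A_{\ell/L}$, which has bending energy $LB$.
With $q=\cos(\pi-3)$, put
\[
  E_*:=\min\{12,\ 2\sqrt\beta+\ell/q\}>2\sqrt\beta+\ell.
\]

In the proof of Lemma~\ref{lem:initial}, choose the drop so that $2\|k_*\|_2+\ell<E_*$, and replace the equation $u+r+v=1$ by $r=\|k_*\|_2$.
The energy of the resulting curve is $E=\|h\|_2^2/r+r+u+v$.
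For small $\varepsilon$ and $h$ close to $k_*$, we obtain an initial curve strictly above the axis with $F>0$, $E<E_*$, and $L>r\ge\pi>2\ell$.

Without the assumption $F=0$, the proof of Lemma~\ref{lem:barrier} gives $LB\ge2\pi^2(1-\ell/L)$.
Thus $L=2\ell$ implies $E\ge\pi^2/(2\ell)>12$.
If $L\ge2\ell$ and $F=0$, the lemma itself gives $E\ge2\sqrt{LB}\ge4\pi>12$.
Hence $L>2\ell$ and $F>0$ along the flow and in the limit.

If the limit were a loop, then $2\pi-2\alpha\le\sqrt{LB}\le E/2<6$.
As in Lemma~\ref{lem:loop}, it would consist of a drop and two legs of total length at least $\ell/q$.
This would give $E\ge2\sqrt\beta+\ell/q\ge E_*$, which is impossible.
By Lemma~\ref{lem:dichotomy} the limit is strictly below the axis, and both inclusions follow by openness.
\end{proof}

\end{document}
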